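# Take all, or all but one: a short proof of the Larsson–Hegarty–Fraenkel duality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Larsson, Hegarty and Fraenkel proved a duality theorem for subtraction games defined by superadditive complementary sequences, and deduced the Duchêne–Rigo conjecture. We prove the full theorem from the definitions, using one comparison of intervals and a strategy with two cases. From any difference of two moves, the first player ends the game at once, by taking all of one pile or all but one of its tokens.

## 1. The theorem

A *position* is a vector in $\mathbb N_0^2$, viewed as two piles of tokens. An *invariant subtraction game* $G$ is given by a set of nonzero vectors of $\mathbb N_0^2$, its *moves*. Two players alternately subtract a move from the position, keeping both coordinates nonnegative. A player who cannot move loses, and the position is then called *terminal*.

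The set $\mathcal P(G)$ of $P$-positions is the unique set such that

- no move leads from one of its elements to another, and
- from every position outside it, some move leads into it.

Existence and uniqueness follow by induction on the number of tokens. Every terminal position lies in $\mathcal P(G)$. The game $G^\star$ is the invariant subtraction game with move set $\mathcal P(G)\setminus\{\mathbf 0\}$.

Two sequences of positive integers are *complementary* if their sets of values partition the positive integers.

**Theorem** (Larsson, Hegarty and Fraenkel [8, Theorem 1.2]). *Let $(a_n)_{n\ge1}$ and $(b_n)_{n\ge1}$ be complementary, with $1=a_1<a_2<\cdots$. Put $a_0=b_0=0$, and suppose that*

$$
b_m+b_n\le b_{m+n}<b_m+b_n+b_1\qquad(m,n\ge0). \tag{1}
$$

*Let $S=\{(a_n,b_n),(b_n,a_n):n\ge0\}$, and let $G$ be the game with move set $S\setminus\{\mathbf 0\}$. Then*

$$
\mathcal P(G^\star)=S\qquad\text{and}\qquad (G^\star)^\star=G.
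$$

For example, let $1<\alpha<2<\beta$ be irrational with $1/\alpha+1/\beta=1$. The sequences $a_n=\lfloor n\alpha\rfloor$ and $b_n=\lfloor n\beta\rfloor$ are complementary by Beatty's theorem [1], and $a_1=1$. They satisfy (1), because $b_{m+n}-b_m-b_n\in\{0,1\}$ and $b_1\ge2$. So $S$ is the set of $P$-positions of an invariant game, as Duchêne and Rigo conjectured [3].

## 2. Previous work and what is new

Duchêne and Rigo [3] proved their conjecture for a family of quadratic irrationals, and the general case was settled in [8]. Larsson [7] later showed that $(G^\star)^\star=G$ holds exactly when no nonzero difference of two moves is a $P$-position of $G$. That criterion leaves the main work, the analysis of the differences, still to be done.

Cassaigne, Duchêne and Rigo [2] determined which complementary inhomogeneous Beatty sequences with $a_1=1$ and $b_1\ge3$ come from some invariant game. Fraenkel and Larsson [5] and Kay and Polanco [6] found simple rules for homogeneous Beatty pairs by giving up invariance. The only proof of the full theorem that I know is the original one.

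What is new here is a simpler proof. It rests on two observations.

1. **Superadditivity compares intervals.** If $0$ is counted as a term of $b$, then no interval contains more terms of $b$ than the initial interval of the same length. This replaces the calculation in [8] that locates the terms of $a$ among those of $b$.
2. **The differences need not be classified.** In [8], the differences $(a_j,b_j)-(a_n,b_n)$ and $(a_j,b_j)-(b_n,a_n)$ are treated separately and matched against a list of winning positions. Here they are treated together. Either the first pile can be emptied, or a chain of inequalities collapses to an equality, which determines the type of the difference and the winning move at once.

The table compares the two proofs. It counts only the parts of [8] that are needed for the theorem.

| | Proof in [8] | Proof below |
|---|---|---|
| Arithmetic | Gaps of both sequences, monotonicity of $b_n-a_n$, and the relation $b_{a_i-i}<a_i<b_{a_i-i+1}$ applied at three indices (Proposition 2.1) | Gaps of $b$ and one comparison of intervals |
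| Preliminary lemmas on games | Moves are not $P$-positions (Lemma 2.2); two families of $P$-positions and three of $N$-positions (Lemma 2.3) | None |
| Differences | Two types, five cases in all | One type, two cases |

Inequality (3) below, the winning moves themselves, and the exchange of moves and positions in Step 3 all occur in [8]. The interval property is known in combinatorics on words as *prefix normality* (Fici and Lipták [4]). No result from these papers is assumed in the proof.

## 3. The proof

**Step 1: counting.** Call $a_1,a_2,\ldots$ the *$a$-numbers* and $0=b_0,b_1,\ldots$ the *$b$-numbers*. As $a_1=1$, we have $b_1\ge2$, so (1) gives $b_{i+1}\ge b_i+2$. Thus the two lists together contain each nonnegative integer exactly once. Moreover $b_1-1,\ldots,b_n-1$ are $n$ distinct $a$-numbers, so

$$
a_n\le b_n\qquad(n\ge0). \tag{2}
$$

If an interval $[t,t+L]$ of nonnegative integers contains $b_i,\ldots,b_{i+k}$, then $[0,L]$ contains $b_0,\ldots,b_k$, since $b_k\le b_{i+k}-b_i\le L$. Hence $[t,t+L]$ has at most as many $b$-numbers as $[0,L]$, and so at least as many $a$-numbers. For $t=a_n+1$ and $L=a_m$ it has at least $m$ of them, which means that

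$$
a_{n+m}\le a_n+a_m+1\qquad(m,n\ge0). \tag{3}
$$

**Step 2: the strategy.** *If $s,s'\in S$ are distinct and $(x,y)=s-s'$ is a position, then some move of $G$ leads from $(x,y)$ to a terminal position.*

By symmetry between the piles, assume that $s=(a_j,b_j)$. Write $s'=(u,v)$, where $\{u,v\}=\{a_n,b_n\}$. By (2), $u\ge a_n$ and $v\le b_n$. Distinct points of $S$ have distinct first coordinates, so $x>0$. Therefore $a_j>u\ge a_n$, so $j=n+m$ with $m\ge1$, and

$$
y\ge b_{n+m}-b_n\ge b_m .
$$

*Case 1: $x\le a_m$. Take the whole first pile.* Let $\{x,x'\}=\{a_i,b_i\}$ be the pair containing $x$. Since $a_i\le x\le a_m$, we have $i\le m$, and so $x'\le b_i\le b_m\le y$. Thus the move $(x,x')$ is available. It leaves a terminal position, because every move takes tokens from both piles.

*Case 2: $x>a_m$. Take all but one token of the first pile.* By (3),

$$
a_{n+m}=u+x\ \ge\ a_n+(a_m+1)\ \ge\ a_{n+m}.
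$$

Hence $u=a_n$, $v=b_n$ and $x=a_m+1$. The move $(a_m,b_m)$ leaves $(1,\ b_{n+m}-b_n-b_m)$, whose second coordinate lies in $[0,b_1)$ by (1). This position is terminal, because the only move that takes at most one token from the first pile is $(1,b_1)$.

**Step 3: duality.** By Step 2, no difference of two distinct points of $S$ lies in $\mathcal P(G)$. So no move of $G^\star$ leads from one point of $S$ to another.

Every position $z$ can be written as $z=s+p$ with $s\in S$ and $p\in\mathcal P(G)$. Indeed, take $s=\mathbf 0$ if $z\in\mathcal P(G)$, and otherwise let $s$ be a move of $G$ leading from $z$ into $\mathcal P(G)$. If $z\notin S$, then $p\ne\mathbf 0$, so $p$ is a move of $G^\star$ leading from $z$ into $S$.

Thus $S$ has both defining properties of $\mathcal P(G^\star)$, and $\mathcal P(G^\star)=S$. The move set of $(G^\star)^\star$ is therefore $S\setminus\{\mathbf 0\}$, that is, $(G^\star)^\star=G$. $\qquad\blacksquare$

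## 4. A weaker hypothesis

The upper bound in (1) was used only once, at the end of Case 2. This makes it easy to weaken.

**Proposition.** *The theorem remains true if the upper bound in (1) is replaced by the following condition: whenever $m\ge1$, $n\ge2$ and $a_{n+m}-a_n=a_{m+1}$, we have*

$$
b_{n+m}-b_n<b_m+b_1\qquad\text{or}\qquad b_{n+m}-b_n\ge b_{m+1}.
$$

*Proof.* Only the end of Case 2 needs attention. There $(x,y)=(a_{n+m}-a_n,\ b_{n+m}-b_n)$ and $x=a_m+1\le a_{m+1}$.

If $x<a_{m+1}$, the argument of Case 1 applies, since $a_i\le x$ still forces $i\le m$.

If $x=a_{m+1}$, then $n\ge2$, since $n=0$ would give $x=a_m$ and $n=1$ would give $x=a_{m+1}-1$. So either $y<b_m+b_1$, and Case 2 ends as before, or $y\ge b_{m+1}$, and the move $(a_{m+1},b_{m+1})$ empties the first pile. $\qquad\blacksquare$

The proposition contains both the theorem and the separate variant in [8, Example 3]. That variant concerns increasing sequences with $b_2\ge2b_1$ and $b_{m+n}\ge b_{m+1}+b_n$ for all $m\ge1$ and $n\ge2$.
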